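\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}^x_{\fsl_3}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\sfx}{\mathsf{x}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\tri}{\triangle}
\newcommand{\uf}{\mathrm{uf}}
\newcommand{\ve}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\title[Shear coordinates of unbounded $\fsl_3$-laminations]{A short proof of the shear coordinate theorem for unbounded $\fsl_3$-laminations}
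\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ishibashi and Kano showed that shear coordinates identify the rational unbounded $\fsl_3$-laminations on a marked surface with the tropical points of a cluster $\X$-variety. We give a short proof that assumes no result on bounded webs. The coordinates are expressed through the lengths of shortest arcs and tripods, whose minimality is certified by edge $3$-colourings. One computation in a ladder then gives both their well-definedness and the flip formula. Injectivity follows from linear interpolation and the diamond lemma.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A measured lamination on a triangulated surface is determined by Thurston's shear coordinates, and a flip changes these coordinates by a tropical cluster transformation \cite{FG07}. The duality conjectures of Fock--Goncharov \cite{FG06,FG09} call for similar models in higher rank.

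For $\fsl_3$, curves are replaced by Kuperberg's webs \cite{Kup96}. Bounded webs, which stay away from the punctures, model the $\A$-side. They were parametrized by Douglas--Sun \cite{DS24} and Frohman--Sikora \cite{FS22}. Their flip formula was proved in \cite{DS25}, and again by Shen--Sun--Weng \cite{SSW}. Ishibashi--Kano \cite{IK25} treated the $\X$-side, where webs spiral into the punctures. Their coordinates have since been applied to closed surfaces \cite{SW26}.

\subsection{The shear coordinate theorem}
We reprove the main theorem of \cite{IK25}.

\begin{introthm}[{\cite[Theorem 1]{IK25}}]\label{thm:main}
Let $\Sigma$ be a marked surface as in Section~\ref{subsec:surface}. For every ideal triangulation $\tri$ without self-folded triangles, the shear coordinates define a bijection
\[
\sfx^\uf_\tri:\cL(\Sigma,\bQ)\xrightarrow{\sim}\bQ^{I_\uf(\tri)}.
\]
If $\tri'$ is a second such triangulation, then $\sfx^\uf_{\tri'}\circ(\sfx^\uf_\tri)^{-1}$ is a composite of tropical cluster $\X$-transformations.
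\end{introthm}

One point in the definition of $\cL(\Sigma,\bQ)$ has to be made explicit. Forbidden faces must also be excluded when they are hidden behind H-faces or created by the spiralling, since otherwise the coordinates need not be defined. Remark~\ref{rem:reading} gives examples, and shows that every reading under which the theorem holds leads to the same space.

\subsection{Relation to earlier proofs}
In \cite{IK25}, well-definedness rests on the uniqueness of good positions. Injectivity rests on an unbounded fellow-traveler lemma, followed by the analysis of crossings in \cite[Section 7]{DS24}. The flip formula is reduced to \cite{DS25} by means of pinnings, a gluing theorem and tables of local webs. We keep the existence of good positions and the construction of the inverse map, both proved below, and replace the rest by two arguments.

First, we write the shear coordinates in terms of shortest arcs and tripods, which do not depend on any good position. A flip then amounts to four instances of one three-term identity. For bounded webs these lengths are the intersection numbers of \cite{SSW}. They go back to work on affine buildings \cite{LO17}, and Early--Lam \cite{EL26} proved the tropical Pl\"ucker relations for them in the case of finite non-elliptic webs in a disk. What we add is a renormalization at the punctures and a short proof of minimality by edge colourings, using height functions in the manner of \cite{Thu90}.

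Second, we join two webs with equal coordinates by a linear homotopy and apply Newman's diamond lemma \cite{New42} to the bigons that appear. Removal of bigons is the square removal of \cite{DS24}. Confluence was applied to skein relations by Sikora--Westbury \cite{SW07}, and injectivity for bounded webs is deduced in \cite{FS22} from the resulting basis of a graded skein algebra. Our argument is close to theirs in spirit, but needs no algebra and covers spiralling ends.

\subsection*{Organization of the paper}
Section~\ref{sec:webs} fixes the definitions. Section~\ref{sec:shear} constructs the coordinates and proves surjectivity, and Section~\ref{sec:flip} proves the flip formula. The existence of good positions and the injectivity are proved in Section~\ref{sec:proofs}. Appendix~\ref{sec:app} recalls two standard facts on flips and mutations.

\section{Unbounded $\fsl_3$-laminations}\label{sec:webs}

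\subsection{Marked surfaces}\label{subsec:surface}
Let $\Sigma$ be a compact oriented surface, which we may take connected, with a non-empty finite set of marked points. Interior marked points are \emph{punctures}. The others are \emph{special points}, and they cut $\partial\Sigma$ into \emph{boundary intervals}. Write $\Sigma^*$ for the complement of the punctures. As in \cite{IK25}, we assume that every boundary component has a special point, that the number of special points exceeds $2\chi(\Sigma^*)$, and that $\Sigma$ is not a once-punctured monogon.

Triangulations are ideal and have no self-folded triangles. The set $I_\uf(\tri)$ has one element for each triangle and two for each interior edge. Thickening every edge, including the boundary intervals, to a biangle gives the \emph{split triangulation} $\widehat\tri$. The letters $A,B,C,D$ denote vertices of the triangulation lifted to the universal cover $\widetilde\Sigma$ of $\Sigma^*$.

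\subsection{Signed webs and spiralling diagrams}
A \emph{web} is an embedded oriented graph, possibly with loop components, whose ends lie on boundary intervals or at punctures, and whose other vertices are trivalent sinks or sources. The word \emph{vertex} will mean a trivalent one. The \emph{honeycomb} of height $n$ is the web dual to the subdivision of a triangle into $n^2$ triangles. The \emph{$n$-cable} of a web has $n$ parallel strands in place of each edge and such a honeycomb in place of each vertex.

We draw webs with crossings. A \emph{crossing} of two oriented strands stands for the H-shaped web in which the two incoming halves meet at a sink, the two outgoing halves leave a source, and a new edge, the \emph{rung}, joins the two. The angle between the incoming halves and the angle between the outgoing halves are called \emph{coherent}. Each of the other two angles contains the rung.

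A \emph{signed web} $W$ is a finite web with a sign on each end at a puncture, such that no puncture has an incoming and an outgoing end of opposite signs. A puncture with ends is thus either \emph{pure}, with all signs equal, or \emph{mixed}. At a mixed puncture the ends are all incoming or all outgoing.

Take polar coordinates $(r,\phi)$, $r\le1$, in which the ends at a puncture are radial. Replace the end of sign $\pm$ at angle $\phi_0$ by the spiral $\phi=\phi_0\pm\log r$. The result is the \emph{spiralling diagram} $\cW$, a locally finite web in $\Sigma^*$. At a pure puncture the spirals are disjoint. At a mixed puncture they cross along finitely many rays. Their lifts form a grid, which as a web is a half-plane of the hexagonal tiling.

An \emph{interior face} of $\cW$ is a compact disk face that does not meet $\partial\Sigma$. A \emph{gap} is a disk face cut off by a single path of $\cW$ whose two ends either bound a segment of a boundary interval or spiral into the same pure puncture. If a face has $v$ vertices, counted with multiplicity, its \emph{curvature} is $6-v$ for an interior face and $3-v$ for a gap. Gaps with $v=0,1,2$ are \emph{caps}, \emph{forks} and \emph{H-faces}. A \emph{row} is a sequence of consecutive gaps along a boundary interval or around a puncture, possibly going round more than once.

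\begin{dfn}\label{def:essential}
A signed web is \emph{essential} if, in its spiralling diagram, every interior face has curvature at most $0$ and every row has total curvature at most $1$.
\end{dfn}

A minimal row violating this condition is a cap, a fork, or a row with vertex numbers $2,3,\dots,3,2$. The last is a fork hidden behind H-faces. Cabling a component keeps a web essential, because the old faces keep their curvature and the new interior faces and gaps have curvature $0$.

\subsection{Laminations}
In terms of crossings, the elementary moves of \cite{IK25} are as follows.
\begin{enumerate}
\item[(E1)] Exchange two parallel loops of opposite orientations.
\item[(E2)] Insert or delete a crossing of two adjacent, oppositely oriented ends on a boundary interval.
\item[(E3)] Do the same at a pure puncture. At a mixed puncture, insert the crossing that the spirals of two adjacent ends are about to make, with the signs following the strands, or delete such a crossing.
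\item[(E4)] Add or remove a \emph{peripheral curve}, that is, an arc around a special point or a loop around a puncture. If the puncture has ends, they must all have the same sign and orientation, and the loop crosses each of them once.
\end{enumerate}
At a mixed puncture, (E3) does not change $\cW$ up to isotopy. The move in \cite{IK25} also allows the two signs behind the inserted crossing to be exchanged. The other order of signs puts a two-vertex face into $\cW$, so we always use the order above.

\begin{dfn}
A \emph{rational unbounded $\fsl_3$-lamination} is an essential signed web with a positive rational weight on each component, up to isotopy and the following operations between such webs:
\begin{itemize}
\item the moves (E1)--(E4), on components of equal weight;
\item merging two parallel loops or arcs with the same orientation and signs, and adding their weights;
\item replacing a component of weight $nu$ by its $n$-cable of weight $u$.
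\end{itemize}
The set of these laminations is $\cL(\Sigma,\bQ)$.
\end{dfn}

\begin{rem}\label{rem:reading}
Definition 2.6 of \cite{IK25} imposes its face conditions (no elliptic faces, no bad ends) on $W$ rather than on $\cW$. Essential webs satisfy them. Conversely, a web that satisfies them and has no H-face and no mixed puncture is essential.

In general, however, a forbidden face can be hidden. Two adjacent boundary H-faces hide a fork. So do two parallel arcs from a boundary interval into a puncture, if their spirals run towards each other. By Corollary~\ref{cor:essential} these two webs have no good position, so they receive no shear coordinates. Some exclusion is therefore implicit in \cite{IK25}, and Definition~\ref{def:essential} spells it out.

Nothing is lost by this. We show that essential webs already realize every coordinate vector. Hence any larger class of representatives, or any coarser equivalence, for which the shear coordinates are well-defined and injective gives the same set $\cL(\Sigma,\bQ)$.
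\end{rem}

\section{Shear coordinates}\label{sec:shear}
Webs have weight $1$ unless weights are mentioned.

\subsection{Good position}
We fix $\cW$ and move $\widehat\tri$, keeping its edges radial near the punctures. A \emph{ladder} in a biangle is a locally finite family of oriented strands that run monotonically from one side to the other, in which only oppositely directed strands cross.

\begin{dfn}
The diagram $\cW$ is in \emph{good position} if each biangle contains a ladder and each triangle contains a honeycomb, possibly empty, together with disjoint corner arcs. Near the punctures, the strands and corner arcs must be pieces of the spirals. The curves formed by the strands, corner arcs and honeycomb legs are called \emph{travelers}.
\end{dfn}

\begin{thm}[Proof in Section~\ref{subsec:good}]\label{thm:good}
The spiralling diagram of an essential web has a good position with respect to every triangulation.
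\end{thm}

A \emph{bigon} is a disk face bounded by two traveler segments between two crossings, with a rung in both angles. As a face of the web it has four vertices.

\begin{lem}\label{lem:faces}
Let $\cW$ be in good position.
\begin{enumerate}
\item Every interior face of positive curvature is a bigon. The two vertices of an H-face are the endpoints of a rung.
\item If there is no bigon, then two strands of a ladder cross at most once, and any two regions of a ladder are joined in it by a path that crosses each strand at most once.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The edges of $\widehat\tri$ cut a disk face into a tree of pieces. A compact piece with exactly one side on $\widehat\tri$ either lies in a ladder and contains a rung, or lies along a honeycomb and has three vertices. A gap has at least one such piece, and an interior face that is cut has at least two. An interior face that is not cut is a hexagon of a honeycomb or contains two rungs. Since interior faces have an even number of vertices, both claims follow.

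(2) Suppose that two strands cross twice, and take a smallest disk enclosed by such a pair. A third strand can cross only one of the two, so it would cut off a smaller disk if it entered. The disk is therefore a bigon, which is excluded.

Now join two regions by a path with the fewest crossings. If it crosses a strand twice, replace the part in between by a path alongside that strand. The new part crosses each strand at most once, so it crosses only strands that separate its endpoints. This saves at least two crossings, a contradiction.
\end{proof}

In particular, the ladders of an essential web are minimal, as required in \cite{IK25}.

\subsection{Definition of the coordinates}
Let $\cW$ be in good position. For a triangle $T$, let $\sfx_T$ be the height of its honeycomb, with sign $+$ if the legs point inwards and $-$ otherwise.

Let $E$ be an oriented interior edge, lifted to an edge from $A$ to $C$, with the triangle $ABC$ on its left and $ACD$ on its right (Figure~\ref{fig:quad}). Each strand of its ladder runs clockwise or counterclockwise about $A$. Put
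\begin{equation}\label{eq:def}
\sfx_{E,1}:=\sum_{\sigma\text{ clockwise about }A}\big(r(\sigma)-l(\sigma)\big).
\end{equation}
Here $r(\sigma)$ is $1$ if $\sigma$ continues in the right triangle as a corner arc at $A$, and $0$ otherwise. The number $l(\sigma)$ is defined in the same way on the left. Only finitely many terms are non-zero. Reversing $E$ defines $\sfx_{E,2}$. This is the rule given by the figures of \cite[Section 3.3]{IK25}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85]
\draw[blue] (0,-2)--(-3,0)--(0,2)--(3,0)--cycle;
\draw[blue] (0,-2)--(-.5,-1.3)--(-.5,1.3)--(0,2)--(.5,1.3)--(.5,-1.3)--cycle;
\draw[red,thick,->] (-1.8,1.1)--(-.5,.1)--(.5,-.6)--(1.5,-1.45);
\fill (-.5,-.6) circle (1.6pt) node[left]{$P$};
\fill (.5,.1) circle (1.6pt) node[right]{$Q$};
\node[below] at (0,-2) {$A$}; \node[left] at (-3,0) {$B$};
\node[above] at (0,2) {$C$}; \node[right] at (3,0) {$D$};
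\end{tikzpicture}
\caption{A strand clockwise about $A$ that contributes $+1$ to $\sfx_{E,1}$.}
\label{fig:quad}
\end{figure}

\subsection{Shortest arcs and tripods}\label{subsec:length}
We work in $\widetilde\Sigma$, with paths transverse to the web. A path pays $1$ for each edge that crosses it from right to left, and $2$ for each edge that crosses it from left to right. The total is its \emph{cost}. Thus a path heading towards $A$ pays $1$ for a strand clockwise about $A$ and $2$ for a counterclockwise one. Heading away from $A$, it pays $2$ and $1$.

Let $N_A$ be the lifted disk at $A$ that contains the spirals, or a small neighbourhood of $A$ missing the web if there are none. Choose integer functions $\lambda_A$ and $\lambda_A^*$ on the regions of $N_A$ as follows. When a spiral is crossed towards $A$, the function $\lambda_A$ increases by the cost of this crossing, and $\lambda_A^*$ by the cost of the reverse crossing. Both are unique up to a constant.

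A path \emph{to} $A$ ends in $N_A$, and a path \emph{from} $A$ starts there. The \emph{length} $|\gamma|$ of a path is its cost, minus $\lambda_A(\text{end})$ if it goes to $A$, and minus $\lambda_A^*(\text{start})$ if it comes from $A$. Two properties are immediate.
\begin{enumerate}
\item[(L1)] Prolonging a path towards $A$ along a curve steeper than the spirals does not change its length. So a path that runs radially into $A$ has a length, and any path to or from $A$ may be assumed to follow a prescribed ray near $A$.
\item[(L2)] The functions attached to $A$ and $C$ extend by the same rule over a ladder between $A$ and $C$, and $\lambda_A^*+\lambda_C$ is constant there. So the two sides of the biangle have the same length.
\end{enumerate}

Let $\br{AAB}$ be the infimum of the lengths of paths from $A$ to $B$. Let $\br{ABC}$ be the infimum of the total lengths of \emph{tripods}, which are triples of paths from a common point to $A$, $B$ and $C$. The order of the letters in a bracket is irrelevant. By (L1), the brackets do not depend on the size of the $N_A$. They depend only on $\cW$, up to isotopy, and on the chosen constants.

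A \emph{colouring} assigns $1$, $2$ or $3$ to each edge so that all three colours occur at each vertex. A path is \emph{$i$-tight} if the edges it crosses at cost $2$ have colour $i$ and those it crosses at cost $1$ do not.

\begin{lem}\label{lem:tight}
Fix a colouring of the lifted web. An $i$-tight path has the least cost among paths with the same endpoints. So does, among tripods, a tripod whose three legs are $1$-, $2$- and $3$-tight.
\end{lem}

\begin{proof}
Define a function $f_i$ on the faces as follows. A crossing of cost $1$ changes $f_i$ by $-2$ if the edge has colour $i$, and by $+1$ otherwise. The changes around a vertex add up to zero, so $f_i$ exists, and $f_1+f_2+f_3$ is constant. A path from $y$ to $z$ costs at least $f_i(z)-f_i(y)$, with equality if it is $i$-tight. A tripod from $y$ to $z_1,z_2,z_3$ therefore costs at least $\sum_i(f_i(z_i)-f_i(y))$, which does not depend on $y$.
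\end{proof}

\begin{lem}\label{lem:extend}
In a good position, a colouring of a connected union of lifted triangles and biangles extends to $\widetilde\Sigma$.
\end{lem}

\begin{proof}
The triangles and biangles are arranged as a tree, so it suffices to extend arbitrary colours from one side of a single piece.

In a ladder, sweep from that side to the other. The crossings occur at finitely many times. At each one, give the rung a colour missing from the two legs already coloured. This determines the other two legs.

In a triangle, only the honeycomb matters. Colour the zigzag path next to the given side from one end to the other. Each of its edges must avoid at most two colours, those of its predecessor and of one given leg. The third edges at its remaining vertices are then determined, and they are the legs on one side of a smaller honeycomb. Repeat.
\end{proof}

Let $ABC$ be a lifted triangle in a good position. Take a point $P$ in the region of the triangle just beyond the corner arcs at $A$. This region meets both sides $AB$ and $AC$, and we measure the lengths $|PA|$, $|AP|$, $|PB|$, $|PC|$ along these sides.

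For $b,c\in\{2,3\}$, the \emph{colouring of type $(b,c)$} of the triangle is prescribed on these two sides. Strands counterclockwise about $A$ get colour $1$. Clockwise strands through $AC$ get colour $c$, and the remaining clockwise strands through $AB$ get colour $b$. The legs of the honeycomb are clockwise on one of the two sides and counterclockwise on the other. They receive two different colours, so we can colour the honeycomb by its three edge directions.

For type $(2,3)$, the paths from $P$ to $A$, $B$, $C$ are $1$-, $2$-, $3$-tight, and the side from $A$ to $C$ is $3$-tight. The two lemmas and (L1) give
\begin{equation}\label{eq:values}
\br{AAC}=|AP|+|PC|,\qquad \br{ABC}=|PA|+|PB|+|PC|.
\end{equation}
This holds for every labelling of the vertices of every triangle.

\begin{prop}\label{prop:formula}
In a good position, with the notation of Figure~\ref{fig:quad} and $T=ABC$,
\begin{align}
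3\sfx_T&=\br{AAB}+\br{BBC}+\br{CCA}-\br{BBA}-\br{CCB}-\br{AAC},\label{eq:face}\\
3\sfx_{E,1}&=\br{AAD}+\br{ABC}-\br{AAB}-\br{ACD}.\label{eq:edge}
\end{align}
In particular, the shear coordinates do not depend on the good position.
\end{prop}

\begin{proof}
By \eqref{eq:values}, the right side of \eqref{eq:face} is the clockwise perimeter of $T$ minus its counterclockwise perimeter. The corner arcs and the terms $\lambda,\lambda^*$ cancel. Each inward leg contributes $2-1$, and each outward leg contributes $1-2$.

Let $Q$ be the analogue of $P$ in $ACD$, and place both points on the sides of the biangle. Let $s$ and $t$ count the strands that separate $P$ from $Q$ and run clockwise and counterclockwise about $A$, respectively. Count them positively if $P$ is on the side of $A$, and negatively otherwise. Then $s=\sfx_{E,1}$ by \eqref{eq:def}, and (L2) gives
\[
|QA|-|PA|=s+2t,\qquad |AQ|-|AP|=2s+t.
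\]
Put $L:=|PA|+|PB|+|QD|$. Applying \eqref{eq:values} to the two triangles, we obtain
\begin{equation}\label{eq:two}
\begin{aligned}
\br{AAD}+\br{ABC}-\br{AAC}&=L+t+2s,\\
\br{AAB}+\br{ACD}-\br{AAC}&=L+t-s.
\end{aligned}
\end{equation}
The difference is \eqref{eq:edge}.
\end{proof}

\begin{cor}\label{cor:essential}
If $\cW$ has a good position, then every row has curvature at most $1$. If moreover there is no bigon, then $W$ is essential.
\end{cor}

\begin{proof}
The costs of a path and of its reverse add up to three times the number of edges crossed. A side of a triangle is tight in each direction for some colouring, so no shortcut lowers this number. The same holds for a boundary interval, by (L2).

A minimal row of curvature at least $2$, with $k$ gaps, has $k+1$ ends, while a path behind it crosses at most $k$ edges. This would shorten a boundary interval or a radial end of a side. The second claim now follows from Lemma~\ref{lem:faces}(1).
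\end{proof}

\subsection{Invariance under the moves}

\begin{lem}\label{lem:moves}
Let $W$ be essential. Let $W'$ be obtained by {\rm(E1)}, by deleting an H-face, by {\rm(E3)} at a mixed puncture, or by adding a peripheral curve. Then $W'$ is essential and has the same shear coordinates as $W$.
\end{lem}

\begin{proof}
The move (E3) at a mixed puncture changes neither $\cW$ nor the brackets. In the other cases we modify a good position of $\cW$ without creating a bigon, and apply Corollary~\ref{cor:essential}.

For (E1), reverse the two loops. They pass through the same corners, so their contributions to \eqref{eq:def} are exchanged.

By Lemma~\ref{lem:faces}(1), deleting an H-face uncrosses two travelers that run side by side from the crossing to their ends. Their routes are unchanged, and so are the interior faces that remain.

A new peripheral curve can be drawn with corner arcs close to its marked point, so it contributes zero. If there are spirals at that point, let it run against their orientation. It follows them for one turn and closes up inside a biangle. All the spirals cross it in the same direction, so it bounds no bigon.
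\end{proof}

Given a weighted essential web $W$, let $n$ be a common denominator of its weights. Let $W_n$ be obtained by replacing each component of weight $k/n$ by its $k$-cable. Define $\sfx^\uf_\tri(W)$ as $1/n$ times the coordinate vector of $W_n$.

\begin{prop}\label{prop:welldefined}
This defines a map $\sfx_\tri^\uf:\cL(\Sigma,\bQ)\to\bQ^{I_\uf(\tri)}$.
\end{prop}

\begin{proof}
The $k$-cable of a good position is a good position with $k$ times the coordinates, so the choice of $n$ does not matter. For $n$ sufficiently divisible, merging and cabling leave $W_n$ unchanged. An elementary move on $W$, or its inverse, becomes a sequence of the moves of Lemma~\ref{lem:moves} on $W_n$.
\end{proof}

\subsection{Reconstruction}
The following gluing rule is that of \cite{FG07} and \cite[Section 3.4]{IK25}. Let $\sfx\in\bZ^{I_\uf(\tri)}$. Put a honeycomb of signed height $\sfx_T$ in each triangle $T$. At each corner take two infinite sequences of corner arcs, one for each orientation, numbered $1,2,\dots$ towards the marked point. We do not specify how the two sequences interleave.

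On a side $AC$ of a triangle, the numbering of the clockwise arcs at $A$ extends to a numbering by $\bZ$ of all strands clockwise about $A$. For each oriented interior edge $E$, join strand $k$ on its left to strand $k+\sfx_{E,1}$ on its right. We call these data the \emph{pattern} $\cP(\sfx)$.

Fix a marked point and an orientation. The corner arcs with large numbers are joined to one another. If the point is special, or if the shifts around it add up to zero, they form an infinite \emph{peripheral sequence} of curves. Otherwise they form finitely many spirals, all incoming or all outgoing.

\begin{prop}\label{prop:surjective}
Every $\sfx\in\bZ^{I_\uf(\tri)}$ is the coordinate vector of an essential web.
\end{prop}

\begin{proof}
Discard a final segment of each peripheral sequence of $\cP(\sfx)$. Draw the tails of the spirals as logarithmic spirals, and choose $\widehat\tri$ so that their crossings lie in biangles. In each corner, draw the finitely many remaining arcs further out, disjointly and in order. Join the strands across the biangles, keeping those of equal direction disjoint, and prolong them to the boundary.

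An incoming and an outgoing end of opposite signs would rotate in the same sense, so no such pair occurs. We have thus drawn the spiralling diagram of a signed web, in good position and with coordinates $\sfx$.

The boundary of a bigon is a closed oriented path, so it cannot enter a small disk around a puncture. Indeed, at a pure puncture there is no crossing at which to turn back, and at a mixed one all spirals lead the same way. Uncrossing a bigon preserves the good position and the coordinates, and lowers the finite number of crossings outside these disks. When no bigon is left, the web is essential by Corollary~\ref{cor:essential}.
\end{proof}

\begin{thm}[Proof in Section~\ref{subsec:inj}]\label{thm:injective}
Two essential webs with the same shear coordinates are related by isotopy and {\rm(E1)--(E4)}, through essential webs.
\end{thm}

After clearing denominators, the last three statements show that $\sfx_\tri^\uf$ is a bijection.

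\section{Mutation equivariance}\label{sec:flip}
Let $\tri'$ be obtained from $\tri$ by flipping $E$, and keep the notation of Figure~\ref{fig:quad}.

\begin{prop}\label{prop:plucker}
For an essential web and each $X\in\{A,B,C,D\}$,
\begin{equation}\label{eq:plucker}
\br{XAC}+\br{XBD}=\max\big\{\br{XAD}+\br{XBC},\ \br{XAB}+\br{XCD}\big\}.
\end{equation}
\end{prop}

\begin{proof}
Both triangulations admit good positions, and the brackets depend on neither. By symmetry it therefore suffices to treat $X=A$. In view of \eqref{eq:two}, we must show that
\[
\br{ABD}=L+t+\max\{2s,-s\}.
\]
Let $c\in\{2,3\}$. Give $ABC$ the colouring of type $(2,c)$. Give $ACD$ the colouring of type $(3,c)$, with $D$ in the role of $B$. In the ladder, give the counterclockwise strands colour $1$, the clockwise strands colour $c$, and the rungs the third colour. Extend by Lemma~\ref{lem:extend}.

By Lemma~\ref{lem:faces}(2), some path $\delta$ joins $P$ and $Q$ in the ladder and crosses only the $|s|+|t|$ separating strands, once each. If $t\ge0$, take the tripod centred at $P$ with legs $PA$, $PB$ and $\delta\cdot QD$. If $t<0$, take the tripod centred at $Q$ with legs $QA$, $\delta\cdot PB$ and $QD$.

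In both cases $\delta$ pays $1$ for each counterclockwise strand, and it pays the same amount for all clockwise strands. So for one of the two values of $c$, the legs to $A$, $B$, $D$ are $1$-, $2$-, $3$-tight, and the tripod is shortest. Its length is $L+t+\max\{2s,-s\}$ in the first case. In the second it is $(L+s+2t)-t+\max\{s,-2s\}$, which is the same number.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Bijectivity was obtained in Section~\ref{sec:shear}. By Lemma~\ref{lem:flips} and rescaling, it remains to treat one flip and a web of weight $1$.

Label the vertices of the lifted Fock--Goncharov quiver by triples, with $ABC$ at the centre of a triangle and $AAB$ on the edge $AB$ next to $A$. Let $\sfa_j$ be one third of the bracket labelled $j$. Then \eqref{eq:face} and \eqref{eq:edge} say that $\sfx_i=\sum_j\ve_{ij}\sfa_j$, where $\ve$ is the exchange matrix.

The flip is realized by mutating at $AAC$, $CCA$, $ABC$, $ACD$ in turn, and these vertices become $ABD$, $CBD$, $BBD$, $DDB$ \cite{FG06}. At each step, the mutated vertex has the four neighbours on the right side of an instance of \eqref{eq:plucker}, and this instance is the tropical $\A$-mutation rule.

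Since neither triangulation has a self-folded triangle, adjacent sides of the quadrilateral are distinct in $\Sigma$. So the mutated vertex and its four neighbours have distinct images, and mutating at all lifts of the vertex covers a single mutation on $\Sigma$. By Lemma~\ref{lem:ensemble}, the four tropical $\X$-mutations carry $\sfx_\tri^\uf$ to the vector $(\sum_j\ve'_{ij}\sfa'_j)_i$ attached to $\tri'$. This vector is $\sfx^\uf_{\tri'}$ by Proposition~\ref{prop:formula}.
\end{proof}

\section{Proofs of Theorems \ref{thm:good} and \ref{thm:injective}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:good}}\label{subsec:good}
From Section~\ref{sec:shear} we use only the definitions, (L1) and (L2). As in \cite[Section 6.1]{IK25}, we minimize a relative intersection number, but we bound it differently. The first lemma is Kuperberg's curvature count \cite{Kup96}; see also \cite{FS22,DS24}.

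\begin{lem}\label{lem:euler}
Let $V$ be a finite web in a polygon with no interior face of positive curvature.
\begin{enumerate}
\item If the polygon is a biangle with sides $\alpha,\beta$, and every row along $\alpha$ has curvature at most $1$, then $\#(V\cap\alpha)\le\#(V\cap\beta)$.
\item If the polygon is a triangle and no gap has positive curvature, then $V$ consists of corner arcs and at most one honeycomb.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), pushing $\beta$ across a cap, a fork or an H-face makes $V$ smaller, does not increase $\#(V\cap\beta)$, and creates no gap along $\alpha$. So we may assume that no gap along $\beta$ has positive curvature.

For a connected web in a disk with at least one end, Euler's formula reads
\[
\sum_{\text{interior faces}}(6-v)+\sum_{\text{other faces}}(3-v)=6.
\]
For a connected web without ends, the first sum is at least $6$. By considering an innermost one, we see that $V$ has no closed component. Hence the second sum is at least $6$ for each component.

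If some component had all its ends on one side, an innermost such component would give a row of curvature at least $3$. So every component meets two or more sides. Its faces along the boundary therefore form at most one row of $V$ on each side, together with the faces that contain corners. If the component has a vertex, each of the latter contributes at most $2$.

In (1) this would give $6\le1+0+2\cdot2$. So $V$ consists of arcs from $\alpha$ to $\beta$.

In (2) it forces equality everywhere: there are three corner faces with one vertex, all gaps have three vertices, and all interior faces have six. The dual disk, built from equilateral triangles, is then flat, with straight sides and three angles $\pi/3$. It is an equilateral triangle, so the component is a honeycomb. By planarity, only one component can meet all three sides.
\end{proof}

Let $W$ be essential. For $z,z'\in\widetilde\Sigma$ off the web, let $d(z,z')$ be the least number of edges crossed by a path between them. A path is \emph{geodesic} if all its subpaths realize $d$.

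\begin{lem}\label{lem:bounded}
Boundary intervals are geodesic. For a lifted interior edge $AC$, the sum $|\gamma|+|\bar\gamma|$ is bounded below over all paths $\gamma$ from $A$ to $C$, where $\bar\gamma$ is the reverse of $\gamma$.
\end{lem}

\begin{proof}
If a simple path has a shortcut, then it has one that bounds a biangle with it. By Lemma~\ref{lem:euler}(1), a simple path is therefore geodesic if the rows it cuts off, on either side, have curvature at most $1$.

For a boundary interval or a ray into a pure puncture, these rows are rows of $\cW$. Far along a ray into a mixed puncture, the gaps are parts of hexagons. Their curvature is $0$ between spirals of equal sign, and alternately $+1$ and $-1$ at the changes of sign. So boundary intervals are geodesic, and so are all rays sufficiently near a puncture.

Let $BD$ be the other diagonal of the quadrilateral around $AC$. It separates $N_A$ from $N_C$. We claim that shortest paths from $N_A$ to $N_C$ can be kept out of fixed neighbourhoods of $B$ and $D$. There is nothing to prove at a point without spirals. If $B$ is pure, an excursion into $N_B$ can be replaced by a path along $\partial N_B$. If $B$ is mixed, note that distance in the hexagonal tiling is given by a norm. So a shortest path from a hexagon to its image under the deck translation, repeated periodically, is geodesic in the tiling. Take such a line deep in $N_B$, and replace the excursions beyond it by segments of it. This proves the claim.

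Hence a shortest path from $z\in N_A$ to $z'\in N_C$ can be taken to meet a fixed compact part of $BD$. Fixing a point $o$ of the edge $AC$, we get a constant $K$ with
\[
d(z,z')\ge d(z,o)+d(o,z')-K.
\]
Take $z$ and $z'$ on the edge. Its two ends are geodesic, so the right side differs by a bounded amount from the number of crossings along the edge between $z$ and $z'$. By (L1), we may assume that $\gamma$ agrees with the edge beyond two such points. The bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:good}]
Fix a lift of each interior edge. By Lemma~\ref{lem:bounded}, some representative of $\tri$, radial near the punctures, minimizes the integer $\sum_E(|E|+|\bar E|)$.

Thicken its edges to thin biangles. Near the mixed punctures, widen the biangles along steep curves until they contain the rays on which the spirals cross. Each biangle now contains a ladder, and the triangles contain only finitely many vertices. As long as a triangle has an H-face along one of its sides, push it into the adjacent biangle. This adds a crossing to a ladder and removes two vertices from the triangles, so the process stops.

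By (L2), each side of a triangle still has the length of the edge it came from. A cap or a fork along it would allow us to shorten it. For an interior edge this contradicts minimality, and for a boundary interval it contradicts Lemma~\ref{lem:bounded}. So no gap in a triangle has positive curvature. Setting aside all but finitely many corner arcs, we conclude by Lemma~\ref{lem:euler}(2).
\end{proof}

\subsection{Proof of Theorem \ref{thm:injective}}\label{subsec:inj}
Cut a small disk around each puncture out of $\Sigma$. A \emph{diagram} is a finite signed web drawn with crossings on the remaining surface, taken up to isotopy. A \emph{half-bigon} is the triangular face between two adjacent ends and a crossing that (E2) or (E3) can delete. Its angle is coherent exactly when it lies at a mixed puncture. A \emph{reduction} uncrosses a bigon or a half-bigon. An \emph{exchange} swaps two parallel loops or arcs without crossings, either by (E1) or by inserting a crossing at one end and deleting it at the other.

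\begin{lem}\label{lem:diamond}
Any two irreducible diagrams obtained from one diagram by reductions are related by exchanges.
\end{lem}

\begin{proof}
Consider two reducible faces. If they have no common crossing, their reductions commute. Suppose that they share a crossing. If they occupied adjacent angles, one angle would be coherent and would belong to a half-bigon at a mixed puncture. Their common edge would end at that puncture, so the other face would be such a half-bigon too, although its angle is not coherent. Hence they occupy opposite angles, between the same two strands. There are four cases.
\begin{itemize}
\item Two bigons share one crossing. The two results are isotopic.
\item A bigon meets a half-bigon. Reducing the half-bigon turns the bigon into a half-bigon, and reducing that gives the same diagram as reducing the bigon.
\item Two bigons share both crossings. The strands are loops, and the results differ by an exchange.
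\item Two half-bigons meet. The strands are arcs, and the results differ by an exchange.
\end{itemize}
So the results of two reductions either have a common descendant or differ by an exchange. The exchanged curves take no part in later reductions. The lemma follows by induction on the number of crossings.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:injective}]
Let $\cW_0$ and $\cW_1$ be the two spiralling diagrams, in good position and with the same coordinates $\sfx$.

\smallskip
\emph{Step 1: the same travelers.}
Number the corner arcs of $\cW_\nu$ as in $\cP(\sfx)$. A ladder preserves the order of the strands of each direction, so it shifts their numbers by a constant. By \eqref{eq:def}, this constant is $\sfx_{E,1}$. Thus $\cW_\nu$ is a drawing of part of $\cP(\sfx)$. The missing arcs are those with the largest numbers, and the first missing arc at a corner is joined to the first missing arc at the next. So they form final segments of peripheral sequences. After adding finitely many peripheral curves by Lemma~\ref{lem:moves}, we may assume that $\cW_0$ and $\cW_1$ are drawings of the same part of $\cP(\sfx)$.

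\smallskip
\emph{Step 2: interpolation.}
By an isotopy that changes only the angles near the punctures, make the two split triangulations and the honeycombs coincide. Foliate the biangles and the corners of the triangles by arcs parallel to the edges and radial near the punctures. We may take the travelers of both drawings transverse to the leaves. Slide each point of a traveler of $\cW_0$ along its leaf, at constant speed, to the corresponding point of $\cW_1$.

Strands of equal direction lie in the same order at both ends of this homotopy, so they stay disjoint. In particular, no triple point occurs. In sufficiently small disks around the punctures, the travelers remain monotone spirals. Cut out these disks and make the homotopy generic. The diagram then changes only when a bigon is born or dies, or when a crossing passes through the boundary or into or out of a disk. Each such event is a reduction or the inverse of one.

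\smallskip
\emph{Step 3: reduction.}
Let $D_0$ and $D_1$ be the first and last diagrams. They come from the given webs by (E3) at mixed punctures. Reduce them to irreducible diagrams $D_0'$ and $D_1'$. By Step 2 and Lemma~\ref{lem:diamond}, these are related by exchanges.

The diagram $D_\nu$ has no bigon, and uncrossing a half-bigon creates none. So $D_\nu'$ is reached by (E2) and (E3) alone, through essential webs by Lemma~\ref{lem:moves}. An exchange consists of elementary moves by definition. The web in the middle of an exchange of arcs is also essential. At mixed punctures it has the same spiralling diagram. Otherwise its new crossing can be placed in a biangle and lies on no bigon, so Corollary~\ref{cor:essential} applies.
\end{proof}

\appendix
\section{Flips and mutations}\label{sec:app}
Write $[u]_+=\max\{u,0\}$. For an exchange matrix $\ve$ and an unfrozen index $k$, put $S_\pm=\sum_j[\pm\ve_{kj}]_+\sfa_j$. Mutation at $k$ negates $\sfx_k$ and the $k$-th row and column of $\ve$. It fixes $\sfa_i$ for $i\ne k$, and for $i,j\ne k$ it is given by
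\begin{gather*}
\ve'_{ij}=\ve_{ij}+[\ve_{ik}]_+[\ve_{kj}]_+-[-\ve_{ik}]_+[-\ve_{kj}]_+,\\
\sfa'_k=\max\{S_+,S_-\}-\sfa_k,\qquad
\sfx'_i=\sfx_i-\ve_{ik}[-\operatorname{sgn}(\ve_{ik})\sfx_k]_+.
\end{gather*}

\begin{lem}[\cite{FG09}]\label{lem:ensemble}
If $\sfx_i=\sum_j\ve_{ij}\sfa_j$ for all unfrozen $i$, then the same holds after mutation.
\end{lem}

\begin{proof}
This is clear if $\ve_{ik}=0$, which includes $i=k$. If $\ve_{ik}$ has sign $\pm$, then
\[
\sum_j\ve'_{ij}\sfa'_j=\sfx_i-\ve_{ik}(\sfa_k+\sfa_k'-S_\pm).
\]
This equals $\sfx_i'$ because $\sfx_k=S_+-S_-$.
\end{proof}

The next fact is also known. We follow the argument of \cite[Lemma 2.15]{Fil26}.

\begin{lem}\label{lem:flips}
Any two triangulations without self-folded triangles are joined by flips through such triangulations.
\end{lem}

\begin{proof}
They are joined by flips if self-folded triangles are allowed \cite{FST08}. Such a triangle occurs exactly when a puncture has only one corner. Fix a puncture $p$. In each term of the sequence where $p$ has one corner, flip the loop $\ell$ that encloses $p$.

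Consecutive terms become equal or still differ by a flip, except when the edge $e$ flipped between them shares a triangle with $\ell$. In that case they are joined by two flips, through the fan at $p$ of the pentagon with diagonals $\ell$ and $e$. In the new triangulations, every vertex of the modified quadrilateral or pentagon has at least two corners, since the base point of $\ell$ occurs twice among these vertices. So no other puncture becomes enclosed. Repeat for each puncture.
\end{proof}

\end{document}
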